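# Exact Nonlinear Current and Spin Torque in a Coulomb-Blockaded Quantum Dot Spin Valve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve a quantum dot spin valve in which the Coulomb interaction and the coupling to the electrodes are both strong. A large dot is joined by two nearly open single-mode contacts to half-metallic electrodes whose moments enclose an arbitrary angle $\theta$. At energies well below the charging energy we obtain the current, the spin torque and the exchange field to all orders in the backscattering, for any bias, temperature and gate voltage. Each is a single integral over the motion of a damped Euler top, whose initial condition is the self-consistent spin accumulation. Deep in the blockade, the magnetoresistance survives only at a narrow resonance in gate voltage, where it is a universal function of $\theta$. We also find a zero-bias anomaly, absent from Hartree theory, that decays as the inverse square root of bias or temperature.

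## I. Introduction

The resistance of a junction between two ferromagnets depends on the angle between their moments [1,2]. This tunneling magnetoresistance (TMR) varies with bias and temperature, and the conductance often has a dip at zero bias [3]. When the spacer is a quantum dot, the Coulomb interaction must be part of any account of these features. Wang, Wang and Guo [4] included it at the Hartree level. They derived a gauge invariant formula for the current at arbitrary bias, temperature and angle, and evaluated it in closed form for a single level.

Later work went beyond the Hartree level in various approximations. König, Martinek and Braun [5] showed, to first order in tunneling, that the interaction creates an exchange field about which the accumulated spin precesses. Noncollinear valves have since been treated to second order in tunneling [6], by truncated equations of motion [7], by the numerical renormalization group in equilibrium [8], and by a weak coupling renormalization group [9]. For a large dot, the case considered here, the noncollinear theories of Wetzels, Bauer and Grifoni [10] and of Lindebaum and König [11] are of lowest order in tunneling.

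Exact results exist when there is no transverse spin. Matveev [12] and Furusaki and Matveev [13] solved a large dot with two nearly open modes, and the solution has been extended to finite bias [14]. Related Kondo models have been solved with collinear biases [15], and the scattering amplitude is known in equilibrium [16]. These solutions require every incoming mode to have a Fermi distribution. A noncollinear valve violates this condition, because the accumulated spin is parallel to neither moment. The condition on the accumulated spin also involves the transverse spin current, which is not bilinear in the fermions that solve the model.

In this work we overcome both difficulties. The result, Eqs. (14), (15), (18) and (20)–(22), gives the current of a noncollinear valve at every bias, temperature and angle, with no mean field approximation and no expansion in the coupling. We know of no earlier solution of this kind. It holds for a large dot with fully polarized, nearly open single-mode contacts, in the scaling limit defined below. It does not cover partial polarization or a resolved level spectrum, which Ref. [4] treats at the Hartree level.

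Section II derives the general formulas. Section III applies them to the TMR, the I-V curve and the zero-bias anomaly, and Section IV summarizes. Two free-electron correlation functions are calculated in the Appendix.

## II. General theoretical formulation

We set $\hbar=e=k_B=1$, take the Fermi velocity to be one, and write $\kappa=\pi T$. Electrode $\alpha=L,R$ has electrochemical potential $V_\alpha$ and majority spin direction $\mathbf n_\alpha$, with $\mathbf n_L\cdot\mathbf n_R=\cos\theta$ and $V=V_L-V_R$.

At contact $\alpha$ we quantize spin along $\mathbf n_\alpha$ and introduce three chiral fields, each passing the contact at $x=0$. The field $a_\alpha$ carries majority electrons from the electrode into the dot, and $b_{\alpha\uparrow}$ carries them from the dot into the electrode. The minority field $b_{\alpha\downarrow}$ is reflected into the dot with a constant phase. The Hamiltonian is

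$$
H=-i\sum_\alpha\int dx\Big(a_\alpha^\dagger\partial_xa_\alpha+\sum_\sigma b_{\alpha\sigma}^\dagger\partial_xb_{\alpha\sigma}\Big)+E_C(N-N_g)^2+H_B,
$$
$$
H_B=\sum_\alpha r_\alpha\big[b_{\alpha\uparrow}^\dagger(0)a_\alpha(0)+{\rm H.c.}\big].\tag{1}
$$

Here $N$ is the charge of the dot, $N_g$ is the gate charge, and $r_\alpha\ge0$ is the reflection amplitude of the majority mode.

As in Refs. [10,11,13], the level spacing is negligible and electrons thermalize before they reach a contact again. Their spin need not relax. The incoming fields are therefore independent and Gaussian, with distributions

$$
f(\epsilon-V_\alpha)\ \text{ for }a_\alpha,\qquad f(\epsilon-\boldsymbol\mu\cdot\boldsymbol\sigma)\ \text{ for }(b_{\alpha\uparrow},b_{\alpha\downarrow}),\tag{2}
$$

where $f$ is the Fermi function. The spin accumulation $\boldsymbol\mu$ will be determined self-consistently. We work in the scaling limit $E_C\to\infty$, $r_\alpha\to0$, in which $V$, $T$ and

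$$
\Gamma=\frac{2\gamma E_C}{\pi^2}\,\big|r_L+r_Re^{2\pi iN_g}\big|^2\tag{3}
$$

are held fixed with arbitrary ratios. Here $\ln\gamma$ is Euler's constant.

**The charging energy.** We first solve the problem with $H_B=0$, following Refs. [12,13]. For each of the four incoming majority fields, let $\phi(t)$ be $2\pi$ times the integral of its current. With $\zeta(t)=i\kappa^{-1}\sinh\kappa(t-i0)$,

$$
[\phi(t),\phi(t')]=-i\pi\,{\rm sgn}(t-t'),\qquad\langle e^{ip\phi(t)}e^{-ip\phi(0)}\rangle_{\rm eq}=\zeta(t)^{-p^2}.\tag{4}
$$

The second relation fixes the normalization of the exponentials, and the electron field is $e^{-i\phi}/\sqrt{2\pi}$. Define

$$
\phi_{N,I}=\tfrac12\big[(\phi_{aL}-\phi_{bL})\pm(\phi_{aR}-\phi_{bR})\big].\tag{5}
$$

The potential of the dot is the operator $U=2E_C(N-N_g)$. With $\Theta=\int U\,dt$, the charge that has entered through contact $\alpha$ obeys $2\pi Q_\alpha=\phi_{a\alpha}-\phi_{b\alpha}-\Theta$. Since $N=Q_L+Q_R$, we find

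$$
2\pi Q_{L,R}=\pi N\pm\phi_I,\qquad\pi(N-N_g)_\omega=\frac{\omega}{\omega+i\omega_c}\,\phi_{N,\omega},\qquad\omega_c=\frac{2E_C}{\pi}.\tag{6}
$$

Thus only frequencies of order $E_C$ and above, which the bias does not excite, contribute to $N-N_g$.

With a short time cutoff $\ell$, the backscattering operator is the bare exponential $e^{-2\pi iQ_\alpha}/2\pi\ell$. Averaging $e^{-i\pi(N-N_g)}$ gives the factor $(\gamma\omega_c\ell)^{1/2}$, and the fluctuating remainder vanishes in the scaling limit. In the interaction picture we then have

$$
H_B=\lambda\Psi+\lambda^*\Psi^\dagger,\qquad\Psi=\frac{e^{-i\phi_I}}{\sqrt{2\pi}},\qquad\lambda=\frac{\sqrt{\gamma E_C}}{\pi}\big(r_Le^{-i\pi N_g}+r_Re^{i\pi N_g}\big).\tag{7}
$$

The majority electron that leaves the contact into the dot has phase $\phi_{a\alpha}-\Theta$, and $\Theta\to\phi_N-\pi N_g$ at low frequency. Hence

$$
a^{\rm out}_{L,R}=\frac{e^{-i\pi N_g}}{\sqrt{2\pi}}\,e^{-i(\phi_{bL,bR}\pm\phi_I)}.\tag{8}
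$$

No renormalization factor appears in Eq. (8), because the charge mode is scattered with the unimodular amplitude $(\omega-i\omega_c)/(\omega+i\omega_c)$.

**Summation of the backscattering.** By Eq. (4), $\Psi$ is a canonical fermion, whatever the state. Since $\Gamma=2|\lambda|^2$,

$$
\{H_B(t),H_B(t')\}=\Gamma\,\delta(t-t').\tag{9}
$$

Suppose an operator $O(t)$ anticommutes with $H_B(t')$ for all $t'<t$. Its steady state average is then exactly

$$
\langle O\rangle=2i\int_0^\infty d\tau\,e^{-\Gamma\tau}\langle H_B(0)O(\tau)\rangle_0,\tag{10}
$$

where $\langle\cdots\rangle_0$ refers to the incoming state (2).

To prove this, switch on $H_B$ at $t_0$ and cut the interval $(t_0,t)$ into slices of length $\delta t$. Let $H_n$ be the integral of $H_B$ over the $n$th slice. Different $H_n$ anticommute, and $H_n^2=\Gamma\delta t/2$. Put $\mathcal U_n=e^{-iH_n}\cdots e^{-iH_1}$, and let $\bar{\mathcal U}_n$ be the same product with every $H_j$ reversed in sign. Then $\mathcal U_n^\dagger O\,\mathcal U_n=W_nO$ with $W_n=\mathcal U_n^\dagger\bar{\mathcal U}_n$. Using $H_n\bar{\mathcal U}_{n-1}=\mathcal U_{n-1}H_n$, we obtain

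$$
W_n=\mathcal U_{n-1}^\dagger e^{2iH_n}\bar{\mathcal U}_{n-1}=(1-\Gamma\delta t)W_{n-1}+2iH_n+O(\delta t^{3/2}).\tag{11}
$$

As $\delta t\to0$, the solution is $W=e^{-\Gamma(t-t_0)}+2i\int_{t_0}^te^{-\Gamma(t-t')}H_B(t')\,dt'$. The limit $t_0\to-\infty$ gives Eq. (10).

Equation (11) is equivalent to the equation of motion of the local Majorana fermion of Ref. [12], and a related identity underlies the equilibrium results of Refs. [16,17]. The form (10) is useful because it places no condition on the incoming state.

**Correlations of the incoming electrons.** Consider the modes $b_\uparrow,b_\downarrow$ at one contact. Let $\mu_\parallel$ be the component of $\boldsymbol\mu$ along $\mathbf n$, and $\mu_\perp$ the length of the transverse part. For $\mu_\perp\neq0$ the distribution of $b_\uparrow$ has two steps, so $\phi_b$ is not a Gaussian field. With $\mathcal V=e^{i\phi_b/2}$, we need

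$$
\langle\mathcal V(\tau)\mathcal V^\dagger(0)\rangle_0=\zeta(\tau)^{-1/4}D(\tau),\tag{12}
$$
$$
\langle b_\downarrow^\dagger(0)\mathcal V^\dagger(\tau)\mathcal V^\dagger(0)\rangle_0=\sqrt{2\pi}\,\langle b_\downarrow^\dagger b_\uparrow\rangle_0\,\zeta(\tau)^{1/4}D(\tau)\rho(\tau).\tag{13}
$$

These equations define $D$ and $\rho$, with $D(0)=\rho(0)=1$. The Appendix shows that both follow from the regular solution of

$$
\begin{aligned}
\dot m_1&=m_2m_3-\tfrac\kappa2\tanh\tfrac{\kappa\tau}2\;m_1,\\
\dot m_2&=-m_1m_3-\tfrac\kappa2\coth\tfrac{\kappa\tau}2\;m_2,\\
\dot m_3&=-m_1m_2,\qquad\qquad\mathbf m(0)=(\mu_\perp,0,\mu_\parallel),
\end{aligned}\tag{14}
$$

through

$$
\ln D(\tau)=\int_0^\tau dt\Big[\frac i2m_3-\frac{\sinh\kappa t}{4\kappa}(m_1^2+m_2^2)\Big],\qquad\rho=\frac{m_1+im_2}{\mu_\perp}.\tag{15}
$$

At $\mu_\perp=0$, $\rho$ is defined by continuity. For $\tau>0$ we have $|D|\le1$ and $|\rho|\le1$, and reversing the sign of $\tau$ conjugates both functions.

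Equations (14) describe a damped Euler top. At $T=0$, the substitution $\mathbf m=(\mu\sin\frac u2,\ \frac12\dot u,\ \mu\cos\frac u2)$ with $\mu=|\boldsymbol\mu|$ turns them into a pendulum equation,

$$
\ddot u+\dot u/\tau+\mu^2\sin u=0.\tag{16}
$$

Averages such as (12) are known to be Toeplitz determinants [18], and determinants with two jumps are known to obey Painlevé equations [19]. Indeed, after a rescaling, Eq. (14) is the Euler top form of Painlevé VI [20].

**The electric current.** The current is $\dot\phi_I/2\pi$ at the contact, which is the mean of the incoming and outgoing currents of $\Psi$. The incoming current is $\Omega/2\pi$, where

$$
\Omega=\tfrac12\big[V-\boldsymbol\mu\cdot(\mathbf n_L-\mathbf n_R)\big].
$$

The outgoing current exceeds it by $i(\lambda\Psi-\lambda^*\Psi^\dagger)$, an operator to which Eq. (10) applies. The four majority modes are independent, so Eq. (12) gives

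$$
\langle\Psi^\dagger(\tau)\Psi(0)\rangle_0=\frac{e^{iV\tau/2}D_L^*(\tau)D_R(\tau)}{2\pi\zeta(\tau)}.\tag{17}
$$

Here $D_\alpha$ is evaluated with $\mathbf n=\mathbf n_\alpha$. Number conservation in the incoming state gives $\langle\Psi\Psi\rangle_0=0$. Therefore

$$
\boxed{\,I=\frac1{2\pi}\Big[\Omega-\Gamma\int_0^\infty d\tau\,\frac{\kappa\,e^{-\Gamma\tau}}{\sinh\kappa\tau}\,{\rm Im}\big(e^{iV\tau/2}D_L^*D_R\big)\Big].}\tag{18}
$$

**The spin current.** Only majority electrons cross a contact, so the longitudinal spin current into the dot is $I\mathbf n_L$ on the left and $-I\mathbf n_R$ on the right. The transverse spin returned to the dot is given, up to the minority reflection phase, by $O_\alpha=b_{\alpha\downarrow}^\dagger a_\alpha^{\rm out}$.

By Eqs. (4) and (8), the phase acquired on exchanging $O_\alpha(t)$ with $\Psi(t')$ or $\Psi^\dagger(t')$ jumps by $\pi$ at $t'=t$. For $t'>t$ the operators commute, since the spin has left the contact and does not return. Hence they anticommute for $t'<t$, and Eq. (10) applies again.

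For $\alpha=L$, number conservation selects the term $\lambda^*\Psi^\dagger$ of $H_B$. The modes $a_L$ and $a_R$ together contribute $\zeta(-\tau)^{-1/2}e^{-iV\tau/2}$. The mode $b_R$ contributes Eq. (12), and $b_L$ contributes Eq. (13), both at $-\tau$. Up to a constant phase, the product is

$$
\langle\Psi^\dagger(0)O_L(\tau)\rangle_0=\frac{e^{-i\pi N_g}}{\sqrt{2\pi}}\,\langle b_{L\downarrow}^\dagger b_{L\uparrow}\rangle_0\sqrt{\frac{\kappa}{\sinh\kappa\tau}}\;e^{-iV\tau/2}(D_LD_R\rho_L)^*.\tag{19}
$$

The right contact follows by exchanging $L$ and $R$. Since $2|\lambda|/\sqrt{2\pi}=\sqrt{\Gamma/\pi}$, the outgoing transverse spin is $e^{i\delta_\alpha}\mathcal R_\alpha$ times the incoming one, where

$$
\boxed{\,\mathcal R_{L,R}=\sqrt{\frac\Gamma\pi}\int_0^\infty d\tau\,e^{-\Gamma\tau}\sqrt{\frac{\kappa}{\sinh\kappa\tau}}\;e^{\mp iV\tau/2}\,(D_LD_R\,\rho_{L,R})^*,}\tag{20}
$$
$$
\delta_{L,R}=\chi_{L,R}+\arg\big(r_{L,R}+r_{R,L}\,e^{-2\pi iN_g}\big).\tag{21}
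$$

The constant $\chi_\alpha$ collects the minority reflection phase and the fixed ordering phases. It is a parameter of the contact, independent of $V$, $T$, $N_g$ and $\theta$.

We define $g_\alpha=1-e^{i\delta_\alpha}\mathcal R_\alpha$. This is the interacting, finite bias counterpart of the mixing conductance of circuit theory [21]. Its real part gives the spin-transfer torque, and its imaginary part gives the exchange field. The incoming spin current at each contact is $\boldsymbol\mu/\pi$, so spin balance in the dot requires

$$
\boxed{\,\pi I(\mathbf n_L-\mathbf n_R)=\sum_\alpha\big[{\rm Re}\,g_\alpha\;\mathbf n_\alpha\times(\boldsymbol\mu\times\mathbf n_\alpha)+{\rm Im}\,g_\alpha\;\boldsymbol\mu\times\mathbf n_\alpha\big]+g_{sf}\,\boldsymbol\mu.}\tag{22}
$$

The constant $g_{sf}\ge0$ allows for spin relaxation in the dot.

Equations (18) and (22) are four real equations for $I$ and $\boldsymbol\mu$. They are gauge invariant, since a common shift of the voltages is absorbed by $U$. The capacitances to the electrodes enter $E_C$, and they shift $N_g$ only by a negligible amount of order $V/E_C$.

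A solution exists for every $T>0$. At $\theta=0$ it is $\boldsymbol\mu=0$. For $\theta\ne0$, note that Eq. (20) bounds $|\mathcal R_\alpha|$ by a constant below one, so ${\rm Re}\,g_\alpha$ has a positive lower bound. The second term in the bracket of Eq. (18) is the integral of $(n_\Psi-\frac12)\Gamma^2/(\omega^2+\Gamma^2)$ over $\omega$, where $0\le n_\Psi(\omega)\le1$ is the distribution of $\Psi$. Its magnitude is therefore at most $\pi\Gamma/2$. It follows that the left side of Eq. (22) minus the right side points inward on a large sphere in $\boldsymbol\mu$ space, and so vanishes somewhere inside. We have not proved uniqueness at arbitrary bias.

## III. Applications

We take identical contacts, $r_\alpha=r$ and $\chi_\alpha=\chi$, and set $g_{sf}=0$. For $|N_g|<\frac12$ this gives $\Gamma\propto\cos^2\pi N_g$ and $\delta_L=\delta_R=\delta=\chi-\pi N_g$. We choose axes so that $\mathbf n_{L,R}=(\pm s,0,c)$, with $s=\sin\frac\theta2$ and $c=\cos\frac\theta2$.

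### A. TMR and I-V curves

In linear response, Eq. (18) requires only $D=1+i\mu_\parallel\tau/2$. Equation (20) requires only $D=1$ and $\rho=1/\cosh(\kappa\tau/2)$. With $\nu=\Gamma/\pi T$, we obtain $I=2G_0\Omega$ and $\mathcal R_L=\mathcal R_R=\mathcal R$, where

$$
G_0=\frac1{4\pi}\Big[1-\frac\nu2\psi'\Big(\frac{1+\nu}2\Big)\Big],\qquad\mathcal R=\sqrt{\frac{8\nu}{\pi}}\int_0^1\frac{y^\nu\,dy}{(1-y)^{1/2}(1+y)^{3/2}},\tag{23}
$$

and $\psi'$ is the trigamma function. Equation (22) gives $\mu_z=0$, $\mu_y=c\,\mu_x\,{\rm Im}\,g/{\rm Re}\,g$ and $\mu_x=\pi Is\,c^{-2}\,{\rm Re}(1/g)$. Hence

$$
\frac{G(0)}{G(\theta)}=1+\mathcal A\tan^2\frac\theta2,\qquad\mathcal A=2\pi G_0\,\frac{1-\mathcal R\cos\delta}{1-2\mathcal R\cos\delta+\mathcal R^2}.\tag{24}
$$

Two known results provide checks. First, $G(0)=G_0$ is the conductance of Ref. [13]. Second, Eq. (23) gives $\mathcal R\simeq1-5/(32\nu^2)$ at low temperature. This is the thermal average of the equilibrium amplitude of Ref. [16], whose real part is $1-(9\omega^2+7\pi^2T^2)/64\Gamma^2$.

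For $T\gg\Gamma$ we have $\mathcal A\to\frac12$. For $T\ll\Gamma$ we have $G_0\simeq1/(12\pi\nu^2)$. At fixed $\delta\neq0$ the TMR then vanishes as $\mathcal A\simeq1/(12\nu^2)$. If the gate can tune $\delta$ through zero, however, there is a resonance:

$$
\mathcal A\simeq\frac{16/15}{1+(32\nu^2\delta/5)^2},\qquad|\delta|\lesssim\nu^{-2}.\tag{25}
$$

Its height is universal and its width is proportional to $T^2$. It occurs where the exchange field vanishes, so that the accumulated spin no longer precesses. Resonances controlled by the exchange field are also known at weak tunneling [22].

We next obtain the I-V curve for $V,T\ll\Gamma$. Only short times contribute, and Eq. (14) gives

$$
\ln D=\frac{i\mu_\parallel\tau}2-\frac{\mu_\perp^2\tau^2}8+\frac{i\mu_\parallel\mu_\perp^2\tau^3}{24}+\cdots,\qquad\rho=1-\frac{i\mu_\parallel\tau}2-\Big(\frac{\mu_\parallel^2}4+\frac{\kappa^2}8\Big)\tau^2+\cdots.\tag{26}
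$$

For fixed $\delta\ne0$ and $\theta\neq\pi$, Eq. (22) makes $\boldsymbol\mu$ of order $I$. The leading current, $V(V^2+4\kappa^2)/48\pi\Gamma^2$, is then independent of $\theta$.

At $\delta=0$ we follow the solution $\boldsymbol\mu=\mu\hat{\mathbf x}$, which continues the linear response solution. On the left, $\mu_\parallel=\mu s$ and $\mu_\perp=\mu c$, and on the right $\mu_\parallel$ has the opposite sign. Equation (14) is invariant under $(m_2,m_3)\to-(m_2,m_3)$, so $D_R=D_L^*$, $\rho_R=\rho_L^*$ and $g_R=g_L^*$. The precession terms in Eq. (22) cancel, leaving $\pi Is=\mu c^2\,{\rm Re}\,g_L$. Inserting Eq. (26) in Eqs. (18) and (20), we find

$$
I=\frac{\Omega^3+\kappa^2\Omega+\frac32\Omega\mu^2c^2+\frac12\mu^3sc^2}{6\pi\Gamma^2},\qquad{\rm Re}\,g_L=\frac{3\big(V^2-2V\mu s+2\mu^2+\frac53\kappa^2\big)}{32\Gamma^2},\tag{27}
$$

with $\Omega=V/2-\mu s$. At $T=0$ the balance becomes an equation for $\xi=2\mu/V$:

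$$
(8+c^2)\xi^3-6s(4+c^2)\xi^2+6(4-c^2)\xi-8s=0.\tag{28}
$$

The derivative of this cubic has discriminant $-72c^2(12+13c^2+2c^4)\le0$, so there is exactly one real root. The current is

$$
I=\frac{V^3}{48\pi\Gamma^2}\,F(\theta),\qquad F=\frac{9c^2}{8s}\,\xi\,(2-2s\xi+\xi^2).\tag{29}
$$

The function $F$ contains no device parameter. It satisfies $F(0)=1$, and $F\simeq\frac98c^2$ near $\theta=\pi$. The corresponding ratio in linear response is $\frac{15}{16}c^2$, so the TMR crosses over between two universal laws at $V\sim T$.

### B. Conductance anomaly at zero bias

A Hartree treatment of this device replaces $U$ by its mean. The backscattering then stays of order $r$ and drops out in the scaling limit. This amounts to setting $\Gamma=0$, which gives the linear characteristic

$$
I_H=\frac V{2\pi}\,\frac{c^2}{1+c^2},\qquad\boldsymbol\mu_H=\frac{Vs}{2(1+c^2)}\,\hat{\mathbf x}.\tag{30}
$$

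For $\max(V,T)\gg\Gamma$, the integral term in Eq. (18) is of order $\Gamma$, while $\mathcal R_\alpha$ is of order $\sqrt\Gamma$. The leading correction therefore comes from the spin current. Expanding the $x$ component of Eq. (22) about $\boldsymbol\mu_H$, we obtain

$$
\frac I{I_H}\simeq1-\frac{s^2\cos\delta}{1+c^2}\sqrt{\frac\Gamma\pi}\int_0^\infty d\tau\sqrt{\frac{\kappa}{\sinh\kappa\tau}}\;|D_L|^2\,{\rm Re}\big(e^{iV\tau/2}\rho_L\big).\tag{31}
$$

For $0<\theta<\pi$ the integral converges even at $T=0$, where $|D_L|$ decays exponentially at the rate $(\mu/\pi)\ln(1/s)$ [18]. The two limits are

$$
\frac I{I_H}\simeq1-\frac{s^2\cos\delta}{1+c^2}\times\begin{cases}(2/\pi)\sqrt{2\Gamma/T},&V\ll T,\\[2pt]\mathcal B(\theta)\sqrt{\Gamma/V},&V\gg T.\end{cases}\tag{32}
$$

Here $\mathcal B(\theta)$ is defined by the integral in Eq. (31) at $T=0$. As $\theta\to0$ this becomes a Fresnel integral, and $\mathcal B\to1$.

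The conductance thus has a dip at zero bias when $\cos\delta>0$ and a peak when $\cos\delta<0$. The anomaly is of first order in $r$, whereas that of a parallel valve is of second order and decays as $\Gamma/\max(V,T)$. It is also even in $V$. It is therefore distinct from the zero-bias slope studied in Ref. [4], which vanishes by symmetry for identical contacts.

## IV. Summary

We have solved the nonlinear transport problem for a noncollinear spin valve formed by a large Coulomb-blockaded dot and two half-metallic point contacts. An operator identity sums the backscattering to all orders for both the charge current and the transverse spin current. The remaining averages follow from the motion of a damped top. The solution contains the Hartree result and the known collinear solution as limits. It predicts a TMR resonance of universal height, a universal nonlinear angular dependence, and an inverse square root anomaly at zero bias. Partially polarized contacts remain an open problem, because with additional open modes the backscattering no longer obeys Eq. (9).

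## Appendix

We derive Eqs. (14) and (15) by the monodromy method of Sato, Miwa and Jimbo [23]. Related methods have been used for the nonequilibrium Fermi edge problem [24]. We assume $T>0$ and $\mu_\perp\ne0$, and obtain the other cases by continuity. Let $b=(b_\uparrow,b_\downarrow)^T$, $P={\rm diag}(1,0)$ and $Z=\langle\mathcal V(\tau)\mathcal V^\dagger(0)\rangle_0$. A dot denotes $d/d\tau$, and $k=\kappa\coth\kappa\tau$.

**Analytic structure.** Define the matrix

$$
\mathcal G(t,t')=2\pi\zeta(t-t')\,\big\langle\mathcal T\,b(t)b^\dagger(t')\,\mathcal V(\tau)\mathcal V^\dagger(0)\big\rangle_0/Z,
$$

where $\mathcal T$ orders complex times by their imaginary parts. Then $\mathcal G(t,t)=1$.

As a function of $t$, $\mathcal G$ is analytic except on the cut from $0$ to $\tau$, where its upper row changes sign. At the two ends this row is $t^{1/2}$ or $(t-\tau)^{-1/2}$ times an analytic function. By the Kubo–Martin–Schwinger condition, $e^{i\boldsymbol\mu\cdot\boldsymbol\sigma t}\mathcal G$ has period $i/T$, and it has finite limits as ${\rm Re}\,t\to\pm\infty$.

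Fix $t_1$ and put $Y(t)=\mathcal G(t,t_1)$. Liouville's theorem gives $\det Y\propto[\sinh\kappa t/\sinh\kappa(t-\tau)]^{1/2}$. Thus $Y$ is invertible, and near the ends

$$
Y=t^{P/2}[Y_0+O(t)],\qquad Y=(t-\tau)^{-P/2}[Y_\tau+O(t-\tau)],
$$

with $Y_0$ and $Y_\tau$ invertible. Applying the same theorem to $Y^{-1}(t)\mathcal G(t,t')$ gives $\mathcal G(t,t')=Y(t)Y^{-1}(t')$.

The logarithmic derivatives of $Y$ are single valued, periodic and bounded at infinity, so their poles determine them up to constants. With $P_j=Y_j^{-1}PY_j$,

$$
\begin{aligned}
A&=Y^{-1}\partial_tY=M+\tfrac\kappa2\big[P_0\coth\kappa t-P_\tau\coth\kappa(t-\tau)\big],\\
B&=Y^{-1}\partial_\tau Y=-\tfrac12M+\tfrac\kappa2P_\tau\coth\kappa(t-\tau).
\end{aligned}\tag{A1}
$$

We have fixed the constant in $B$ by multiplying $Y$ on the right by a matrix depending on $\tau$, which leaves $\mathcal G$ unchanged.

Set $S=(P_0-P_\tau)/2$ and $\Delta=(P_0+P_\tau-1)/2$. Both are traceless, so their squares are scalars, and we write $S^2=\eta^2$. The $P_j$ are projectors, and the limits $M\pm\kappa S$ of $A$ are both similar to $-i\boldsymbol\mu\cdot\boldsymbol\sigma$. These facts give

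$$
\{S,\Delta\}=\{S,M\}=0,\quad{\rm Tr}\,M=0,\quad\Delta^2=\tfrac14-\eta^2,\quad M^2=-\mu^2-\kappa^2\eta^2.\tag{A2}
$$

**Dependence on $\tau$.** Evaluating $B$ at $t=0$ and $A+B$ at $t=\tau$, we find

$$
\dot Y_0=-\tfrac12Y_0(M+kP_\tau),\qquad\dot Y_\tau=\tfrac12Y_\tau(M+kP_0).\tag{A3}
$$

These equations determine $\dot P_j$. The condition $\partial_\tau A-\partial_tB=[A,B]$, taken at $t\to\pm\infty$, determines $\dot M$. The result is

$$
\dot S=\tfrac12[M,\Delta],\qquad\dot\Delta=MS-2kS\Delta,\qquad\dot M=\kappa^2S\Delta.\tag{A4}
$$

By Eq. (A2), $\dot S$ commutes with $S$. Hence $S=\eta\,e$, where $e$ is a constant matrix with $e^2=1$. For the scalar $X=\frac12\{M,\Delta\}$, Eqs. (A2) and (A4) give

$$
\dot X=2k\eta\dot\eta,\qquad\ddot\eta=\big(\tfrac14\kappa^2-\mu^2-2\kappa^2\eta^2+2kX\big)\eta.\tag{A5}
$$

The derivative of $\mathcal V$ is $i\pi$ times the regular part of $j_\uparrow\mathcal V$, where $j_\uparrow=b_\uparrow^\dagger b_\uparrow$. In the presence of the two vertex operators, the mean of $j_\uparrow$ is $(i/2\pi){\rm Tr}(P\,\partial_tY\,Y^{-1})$. Taking its regular part at $t=\tau$ gives

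$$
\dot Z/Z=-\tfrac12{\rm Tr}\big[P_\tau(M+\tfrac12kP_0)\big]=-X-\tfrac14k+k\eta^2.
$$

Thus $\Lambda\equiv\dot D/D=-X+k\eta^2$. On writing $\eta=w\sinh(\kappa\tau)/2\kappa$, Eq. (A5) becomes

$$
\dot\Lambda=-\tfrac14w^2,\qquad\ddot w+2k\dot w+\big(\mu^2+\tfrac34\kappa^2+2k\Lambda-\tfrac12w^2\big)w=0.\tag{A6}
$$

**Initial conditions.** The function $D$ is the average of $\exp(i\pi\int_0^\tau j_\uparrow dt)$ divided by its equilibrium value, and it is analytic at $\tau=0$. The mean current is $\mu_\parallel/2\pi$. By Wick's theorem, the connected correlator $\langle j_\uparrow(t)j_\uparrow(0)\rangle_0$ exceeds its equilibrium value by

$$
\frac{\mu_\perp^2}{4\pi^2}\Big(\frac{\kappa\sin\mu t}{\mu\sinh\kappa t}\Big)^2.
$$

Hence $\ln D=i\mu_\parallel\tau/2-\mu_\perp^2\tau^2/8+O(\tau^3)$, so that $\Lambda(0)=i\mu_\parallel/2$ and $w(0)=\mu_\perp$.

These data fix the analytic solution of Eq. (A6). In its power series, the coefficient $w_n$ appears multiplied by $n(n+1)$ and is determined by the lower coefficients.

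**Solution.** It remains to check that Eqs. (14) and (15) solve Eq. (A6). With $w=m_1+im_2$, they read

$$
\dot w=-\Big(im_3+\frac k2\Big)w+\frac{\kappa\,w^*}{2\sinh\kappa\tau},\qquad\dot m_3=-\tfrac12{\rm Im}\,w^2,\qquad\Lambda=\frac{im_3}2-\frac{\sinh\kappa\tau}{4\kappa}|w|^2.\tag{A7}
$$

The first equation gives $d|w|^2/d\tau=-k|w|^2+\kappa\,{\rm Re}\,w^2/\sinh\kappa\tau$, from which $\dot\Lambda=-w^2/4$ follows. Direct differentiation also gives

$$
m_3^2+\tfrac12\big(|w|^2\cosh\kappa\tau+{\rm Re}\,w^2\big)=\mu^2,\tag{A8}
$$
$$
\ddot w+2k\dot w=-\big(m_3^2+ikm_3+i\dot m_3+\tfrac34\kappa^2\big)w.\tag{A9}
$$

Substituting Eq. (A8) and the expression for $\Lambda$ into the second of Eqs. (A6) reproduces Eq. (A9).

Since $|w|$ does not increase and $|m_3|\le\mu$, the solution exists for all $\tau>0$. In particular $D$ never vanishes, so the division by $Z$ is justified throughout. The same argument applies for $\tau<0$, with $m_1$ and $m_3$ even and $m_2$ odd. This establishes the formula for $D$.

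**The second correlator.** Let $t\to\tau$ and $t'\to0$ in $\mathcal G_{\uparrow\downarrow}$, and use $b_\uparrow(t)\mathcal V(\tau)\propto(t-\tau)^{-1/2}\mathcal V^\dagger(\tau)$. The left side of Eq. (13) is then proportional to $Z\zeta^{-1}(Y_\tau Y_0^{-1})_{\uparrow\downarrow}$.

Since $P_\tau(1-P_0)=-2\eta P_\tau e$, this matrix element equals $-2\eta J_{\uparrow\downarrow}$, where $J=Y_\tau eY_0^{-1}$. By Eq. (A2), $\{M,e\}=0$ and $P_0e+eP_\tau=e$. Equation (A3) therefore gives $\dot J=kJ/2$, so that $J\propto\zeta^{1/2}$.

Collecting the factors, the correlator is proportional to $\zeta^{1/4}Dw$. Its limit as $\tau\to0$ fixes the constant and gives $\rho=w/\mu_\perp$, which completes the derivation of Eq. (15).
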